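\documentclass[10pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newcommand{\F}{\mathbb F}
\newcommand{\kinf}{K_\infty}
\newcommand{\car}{\mathcal C}
\newcommand{\av}{\mathbb E_N}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sur}{Sur}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\lie}{Lie}
\DeclareMathOperator{\pic}{Pic}
\DeclareMathOperator{\tr}{Tr}

\title{Cohen--Lenstra moments for class modules\\ of quadratic extensions of $\F_3(\theta)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the average number of surjections from Taelman's class module of a quadratic extension of $\F_3(\theta)$ onto any module with at most nine elements. The answer is the one given by the Cohen--Lenstra model. We also treat tensor powers of the Carlitz module, where the model can fail, and deduce divisibility results for quadratic $L$-values.
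\end{abstract}

\section{Introduction}

Let $A=\F_q[\theta]$, $K=\F_q(\theta)$ and $\kinf=\F_q((\theta^{-1}))$. Let $L/K$ be a finite extension with ring of integers $\mathcal O_L$, and put $L_\infty=L\otimes_K\kinf$. The \emph{class module} of an Anderson module $E$ over $\mathcal O_L$ is the finite $A$-module
\[ H(E/\mathcal O_L)=\frac{E(L_\infty)}{\exp_E(\lie(E)(L_\infty))+E(\mathcal O_L)}. \]
Write $[H]$ for the monic generator of the Fitting ideal of a finite module $H$. The class formula of Taelman \cite{Tae}, extended by Fang \cite{Fan} and Demeslay \cite{Dem}, expresses the $L$-value of $E$ as $[H(E/\mathcal O_L)]$ times a regulator. For the Carlitz module $C$, the class module is the counterpart of the ideal class group. For the tensor powers $C^{\otimes n}$ of \cite{AnTh}, it is the counterpart of an even $K$-group.

The formula does not say how class modules behave when $L$ varies. For quadratic number fields, Cohen and Lenstra \cite{CL} predict that the class group has on average $|M|^{-u}$ surjections onto a group $M$ of odd order, where $u$ is the unit rank. Davenport and Heilbronn \cite{DH} proved this for $M=\mathbb Z/3$; see \cite{JKPSZ} for $K$-groups. Over $\F_q(\theta)$, the work of Ellenberg, Venkatesh and Westerland \cite{EVW} and of Landesman and Levy \cite{LL} applies when $q$ is prime to $|M|$ and large in terms of $M$. It does not reach class modules, which are $p$-groups in characteristic $p$. The $p$-part of Jacobians is modelled in \cite{CEZ}, and Garton, Thunder and Weir \cite{GTW} found the distribution of $a$-numbers of hyperelliptic curves for $p=3$. We know of no published result on the distribution of class modules of quadratic fields.

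From now on $q=3$. For a non-constant squarefree $f\in A$, set
\[ H_n(f)=H(C^{\otimes n}/A[\sqrt f]). \]
Fix $s=\pm1$, and let $\av$ be the average over the squarefree $f$ of degree $N$ and leading coefficient $s$. In all limits, $N\to\infty$ with fixed parity. Put
\[ u=n-1\ \text{ if $(-\theta)^nf$ is a square in $\kinf$},\qquad u=n\ \text{ otherwise}. \]
This depends only on $n$, $s$ and the parity of $N$. It is the rank of the part of the unit module on which the Galois group acts by $-1$.

\begin{thm}\label{thm-main}
Let $M$ be an $A$-module with at most $9$ elements. Assume that $n$ is prime to $6$, or that $M$ is killed by a prime of degree one. Then
\[ \lim\av\,\#\sur_A(H_n(f),M)=|M|^{-u}. \]
\end{thm}

For $n=1$ there is no restriction. Besides $A/P$ with $\deg P=1$, the theorem covers the non-cyclic module $(A/P)^2$, the non-semisimple module $A/P^2$, products of two primes of degree one, and primes of degree two.

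\begin{cor}\label{cor-prop}
Let $P$ be a prime of degree one. The proportion of $f$ such that $P$ divides $[H_n(f)]$ has all its limit points in
\[ \left[\frac{3^{-u}}2-\frac{9^{-u}}{16},\ \frac{3^{-u}}2\right]. \]
If $n$ is prime to $6$, the $P$-part of $H_n(f)$ is isomorphic to $A/P$ for a proportion at least $3^{-u}/2-9^{-u}/4-o(1)$ of $f$.
\end{cor}

For $u=0$ and $u=1$ the lower endpoints are $7/16=0.4375$ and $23/144=0.1597\ldots$. The model predicts $0.4398\ldots$ and $0.1598\ldots$.

The next result shows that a condition on $n$ is necessary, and compares the class module with the ideal class group.

\begin{thm}\label{thm-corr}\
\begin{enumerate}
\item Let $n=2$ and $M=A/\theta(\theta-1)$. The limit of $\av\#\sur_A(H_2(f),M)$ is $15/81$ if $u=1$ and $3/81$ if $u=2$. These differ from $|M|^{-u}$, so the parts at $\theta$ and $\theta-1$ are correlated.
\item If $n$ and $N$ are odd and $\deg P=1$, then
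\[ \lim\av\big(\#\sur(\pic A[\sqrt f],\mathbb Z/3)\cdot\#\sur_A(H_n(f),A/P)\big)=3^{-u}. \]
This is the product of the two separate averages.
\end{enumerate}
\end{thm}

In section \ref{sec-cartier} we identify maps to $M$ with the solutions $\omega$ of an equation that is linear in $f$. When $|M|=3$, a typical $\omega$ corresponds to about $3^{N/2}$ polynomials $f$, and counting is easy. When $|M|=9$, it corresponds to a bounded number of them, and there is nothing left to average over. We then have to prove that these few $f$ are equidistributed, which leads to an incomplete exponential sum with a modular inverse. This is done in section \ref{sec-proof}. The theorems above are deduced in section \ref{sec-appli}.

These results fall short of the full Cohen--Lenstra law. We use $q=3$ in an essential way, we do not treat $|M|\ge27$, and we do not prove that $H_1(f)$ vanishes infinitely often.

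\section{Class modules and the Cartier operator}\label{sec-cartier}

\subsection{Notation}

We write $|x|=3^{\deg x}$ for $x\in\kinf$. The degree of a vector is the largest degree of its entries, and $\tau$ cubes each entry. The symbols $A_{\le m}$ and $A_{<m}$ refer to degrees. We denote by $\nu(g)$ the number of prime factors of $g$, and by $A_P$, $K_P$ the completions at a prime $P$. Finally $\mathcal O_\infty=\F_3[[\theta^{-1}]]$.

An element $g$ of $A$, or of a completion of $K$, has a unique expression $g=g_0^3+\theta g_1^3+\theta^2g_2^3$. The \emph{Cartier operator} is $\car(g)=g_2$. If $\res$ denotes the coefficient of $\theta^{-1}$ on $\kinf$, then
\begin{equation}\label{eq-adj}
\car(x^3g)=x\,\car(g),\qquad \res(x^3g)=\res(x\,\car(g)).
\end{equation}
The second identity also holds on $K_P$, for the trace to $\F_3$ of the residue of $g\,d\theta$.

\subsection{Quotients of the class module}

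Let $E_f$ be the twisted tensor power of \cite[section 4.1]{Dem}, on which $\theta$ acts by
\[ (x_1,\dots,x_n)\longmapsto(\theta x_1+x_2,\ \dots,\ \theta x_{n-1}+x_n,\ \theta x_n+fx_1^3). \]
Since $\tau(x\sqrt f)=fx^3\sqrt f$, we have $H_n(f)\simeq H(E_1/A)\oplus H(E_f/A)$. The following description is of the kind used by Angl\`es and Taelman \cite{AT}.

\begin{lem}\label{lem-hom}
Let $M=\F_3^k$ be an $A$-module on which $\theta$ acts by the matrix $t$. For $f\ne0$, there is a bijection
\[ \Hom_A(H(E_f/A),M)\simeq\{\omega\in A^k\mid \car(f\omega)=(t-\theta)^n\omega\}. \]
A map takes values in a submodule $M'$ if and only if $\omega\in A\otimes_{\F_3}M'$.
\end{lem}
\begin{proof}
The image of the exponential is open and divisible. Hence the left side is the set of continuous $A$-linear maps $E_f(\kinf)/E_f(A)\to M$. A continuous $\F_3$-linear map has the form $x\mapsto\sum_i\res(x_i\omega_i)$ with $\omega_i\in A^k$. By \eqref{eq-adj}, it is $A$-linear if and only if $\omega_{i-1}=(t-\theta)\omega_i$ for $1\le i\le n$, where $\omega_0=\car(f\omega_n)$. Take $\omega=\omega_n$.
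\end{proof}

For $f=1$, degrees show that there is no non-zero solution. So $H(E_1/A)=0$ and $H_n(f)\simeq H(E_f/A)$.

\subsection{The counting theorem}

Let $k\in\{1,2\}$, and let $G\in M_k(A)$ satisfy $\deg Gx\ge\deg x$ for all $x\in\kinf^k$. We study the equation
\begin{equation}\label{eq-main}
\car(f\omega)=G\omega,\qquad\omega\in A^k.
\end{equation}
Throughout, we write $\omega=\tau(a)+\theta\tau(b)+\theta^2\tau(c)$ with $a,b,c\in A^k$.

\begin{defi}
The vector $\omega$ is \emph{regular} if $a,b,c$ span $K^k$. The number of regular solutions of \eqref{eq-main} is denoted by $R_G(f)$.
\end{defi}

For $k=1$, regular means non-zero. For $k=2$, introduce the binary quartic form $\kappa(w)=\det(w,G\tau(w))$.

\begin{lem}\label{lem-irr}
Let $k=2$.
\begin{enumerate}
\item The form $\kappa$ has four distinct zeros in $\mathbb P^1(\overline K)$.
\item The non-zero solutions of \eqref{eq-main} that are not regular are the vectors $\beta\tau(w)$, where $w\in A^2$ is primitive, $G\tau(w)=\gamma w$ for some $\gamma\in A$, and $\beta\neq0$ satisfies $\car(f\beta)=\gamma\beta$.
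\end{enumerate}
\end{lem}
\begin{proof}
As $G$ is invertible over $K$, the separable system $G\tau(w)=w$ has nine solutions over $\overline K$. Two proportional non-zero solutions agree up to sign, so they span four lines. This proves (1).

If $a,b,c\in Aw$ with $w$ primitive, then $\omega=\beta\tau(w)$, and \eqref{eq-main} reads $\car(f\beta)w=\beta G\tau(w)$. This proves (2).
\end{proof}

Put
\[ \delta(G)=|\det G|^{-1}\,\#\{x\in\kinf^k\mid f\tau(x)={}^tGx\}. \]
The set is finite. Its size depends on $f$ only modulo squares of $\kinf^\times$, hence only on $s$ and the parity of $N$.

\begin{thm}\label{thm-count}
We have $\lim\av R_G(f)=\delta(G)$.
\end{thm}

\section{Proof of the counting theorem}\label{sec-proof}

Write $N=6\ell+N_0$ with $0\le N_0\le5$. We may keep $N_0$ fixed and let $\ell\to\infty$. Implied constants may depend on $G$, and on $\varepsilon$ when it appears.

\subsection{A linear system}

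A non-zero solution satisfies $3\deg\omega+2\le N+\deg\omega$. It therefore lies in the box
\[ \Omega=\{\omega\mid a,b,c\in A_{\le\ell}^k\}. \]
As in \cite{GTW}, write $f=f_0^3+\theta f_1^3+\theta^2f_2^3$. Then $\deg f_i\le2\ell+1$, and \eqref{eq-main} becomes
\begin{equation}\label{eq-lin}
f_2a+f_1b+f_0c=G\omega.
\end{equation}
Set $Q=a$ if $k=1$. Set $Q=\det(a,b)$ and $D=\det(a,c)$ if $k=2$. When $Q\ne0$, equation \eqref{eq-lin} determines $f\in K$ from $\omega$ and the \emph{free variables}, which are $(f_0,f_1)$ for $k=1$ and $f_0$ for $k=2$.

We will use the following standard fact.
\begin{itemize}
\item[$(*)$] If $x_1,\dots,x_r\in A$ are coprime and have maximal degree $m\le m'$, then $(y_i)\mapsto\sum x_iy_i$ maps $A_{\le m'}^r$ onto $A_{\le m+m'}$.
\end{itemize}
Indeed, the kernel of $\mathcal O^r\to\mathcal O(m)$ on $\mathbb P^1$ is a sum of line bundles of degrees between $-m$ and $0$, so its twist by $m'$ has no $H^1$.

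\subsection{Two uniform bounds}

Some $\omega$ correspond to many $f$. We first show that sparse sets of $\omega$ are nevertheless negligible.

\begin{prop}\label{prop-unif}
Let $\mathcal B\subseteq\Omega$ have density $\varrho$. The number of solutions $(f,\omega)$ of \eqref{eq-main} with $\deg f\le6\ell+5$ and $\omega\in\mathcal B$ regular is $\ll\varrho^{1/101}3^{6\ell}$.
\end{prop}
\begin{proof}
For regular $\omega$, let $d$ be the monic gcd of the $k\times k$ minors of the matrix $(a\ b\ c)$. Let $k\ell-j$ be their largest degree, and put $\mathrm w(\omega)=3^j|d|$. There are $\ll3^{(6-3k)\ell}\mathrm w(\omega)$ solutions $f$. For $k=1$ this follows from $(*)$. For $k=2$, the solutions of the homogeneous system are the multiples of a vector of degree $2\ell-j-\deg d$.

If there is a solution, then $G\omega$ lies in $\Lambda=Aa+Ab+Ac$. By H\"older's inequality, it suffices to prove
\begin{equation}\label{eq-holder}
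\sum_{\omega\in\Omega\text{ regular},\ G\omega\in\Lambda}\mathrm w(\omega)^{1.01}\ll3^{3k\ell}.
\end{equation}
For $k=1$, there are $\ll3^{3\ell}(3^j|d|)^{-3}$ vectors with given $d$ and $j$, and \eqref{eq-holder} follows. Let $k=2$.

\emph{Counting with $\Lambda$ and $j$ fixed.} The $\mathcal O_\infty$-span $B$ of $a,b,c$ has index $3^j$ in $\theta^\ell\mathcal O_\infty^2$, which leaves $\ll3^j$ choices for $B$. It contains two independent vectors of $\Lambda$. So it contains a reduced basis of $\Lambda$ for the norm with unit ball $B$ (see \cite{Mah}), and $\#(\Lambda\cap B)=3^{2\ell+2-j}/|d|$. The number of triples $(a,b,c)$ is therefore
\begin{equation}\label{eq-triples}
\ll3^{6\ell-2j}|d|^{-3}.
\end{equation}

\emph{The condition $G\omega\in\Lambda$.} Write $\Lambda=d_0(A\lambda+d_1A^2)$ with $d=d_0^2d_1$ and $\lambda\in\mathbb P^1(A/d_1)$. Then $\omega\equiv\beta\tau(\lambda)\bmod d_1$ for some $\beta\in A$. Put
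\[ e=\gcd(d_1,\beta)=\gcd(d_1,\omega_1,\omega_2),\qquad d_2=d_1/e. \]
From $G\omega\in\Lambda$ we get $\beta\kappa(\lambda)\equiv0\bmod d_1$, hence $d_2\mid\kappa(\lambda)$. By lemma \ref{lem-irr} and Hensel's lemma, $\kappa$ has a bounded number of projective zeros modulo any prime power. So there are $\ll|e||d_1|^\varepsilon$ choices for $\lambda$ once $d_1$ and $d_2$ are given.

\emph{First case: $3^j|d_0d_2|\ge|d_1|^{1/40}$.} By \eqref{eq-triples}, the terms with given $j,d_0,d_1,d_2$ contribute to \eqref{eq-holder} at most a constant times
\[ 3^{6\ell}\,3^{-0.99j}|d_0|^{-3.98}|d_1|^{-0.99+\varepsilon}|d_2|^{-1}. \]
Multiplying by $(3^j|d_0d_2|)^{1/2}|d_1|^{-1/80}\ge1$, we bound this by
\[ 3^{6\ell}\,3^{-0.49j}|d_0|^{-3}|d_1|^{-1.0025+\varepsilon}. \]
The sum over $j,d_0,d_1$ and $d_2\mid d_1$ is $\ll3^{6\ell}$.

\emph{Second case: $3^j|d_0d_2|<|d_1|^{1/40}$.} Then $|e|\ge|d_1|^{39/40}$ and $\mathrm w(\omega)\le|d_1|^{42/40}$, so $\mathrm w(\omega)^{1.01}\le|e|^{9/8}$. Consider the Wronskian
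\[ W(\omega)=\omega_1\omega_2'-\omega_1'\omega_2=\det(a,b)^3-\theta\det(a,c)^3+\theta^2\det(b,c)^3. \]
It is divisible by $e^3$. Writing $\omega=ey$, we have $W(\omega)=e^2W(y)$, so $e\mid W(y)$. Here $\deg e\le2\ell$, and $y$ lies in $A^2_{\le3\ell+2-\deg e}$, a set of size $3^{6\ell+6}|e|^{-2}$.

We claim that $e\mid W(y)$ holds for a proportion $\ll|e|^{-1/6+\varepsilon}$ of this set. Let $x$ run through the polynomials of degree $<\frac16\deg e$. There are at least $|e|^{1/6}$ of them, and their cubes are distinct modulo any polynomial of degree $\ge\frac12\deg e$. Adding $\theta x^3$ to $y_1$, or $x^3$ to $y_2$, preserves the set.

The first operation adds $x^3$ to $y_1'$. Summing over the divisors of $e$, we see that $\deg\gcd(e,y_1')\ge\frac12\deg e$ holds for a proportion $\ll|e|^{-1/6+\varepsilon}$ of $y$. The second operation subtracts $y_1'x^3$ from $W(y)$. For the remaining $y_1$, at most one $x$ then makes $W$ divisible by $e$. This proves the claim.

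The second case thus contributes $\ll3^{6\ell}\sum_e|e|^{9/8-13/6+\varepsilon}\ll3^{6\ell}$, because $13/6-9/8=25/24$.
\end{proof}

The next bound is modelled on the treatment of non-maximal orders in \cite{DH}.

\begin{lem}\label{lem-squares}
The sum of $R_G(f)$ over the $f$ of degree $N$ divisible by the square of a prime of degree $>z$ is $\ll3^{N-z/2}$.
\end{lem}
\begin{proof}
Let $S(f)$ be the order of the group of all solutions of \eqref{eq-main}. Proposition \ref{prop-unif}, applied to $G$ and to the finitely many $\gamma$ of lemma \ref{lem-irr}, gives $\sum_{\deg f=m}S(f)\ll3^m$ for all $m$.

Write $f=g^2f^*$ with $g$ monic and $f^*$ squarefree. If $\omega$ is a solution for $f$, then $\eta=\omega/g$ satisfies $\car(f^*\eta)=G\eta$. Suppose that $\eta$ has a pole of order $i$ at $P$. Comparing both sides gives $i-v_P(\det G)\le(i+2)/3$.

For $P\mid\det G$, this leaves a bounded number of polar parts. For the other $P$, the pole is simple, and its residue $\rho\in(A/P)^k$ satisfies $f^*\rho=\tau(G\rho)$. As $G$ is invertible modulo $P$, there are at most $9$ such $\rho$. Hence $S(f)\ll9^{\nu(g)}S(f^*)$, and the sum is
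\[ \ll3^N\sum_{\deg g>z}9^{\nu(g)}|g|^{-2}\ll3^{N-z/2}.\qedhere \]
\end{proof}

\subsection{Local densities}

Normalize Haar measures by $\vol(A_P)=1$ and $\vol(\theta^{-1}\mathcal O_\infty)=1$. The map $(g_0,g_1,g_2)\mapsto\sum\theta^ig_i^3$ then preserves measure at every place $v$. Put
\[ \mathcal E_P=\{f\in A_P\mid v_P(f)\le1\},\qquad \mathcal E_\infty=s\theta^{N_0}(1+\theta^{-1}\mathcal O_\infty). \]
Let $\mathcal O_v$ be the valuation ring at $v$. Define
\[ I_v=\int\mathbf 1_{\mathcal E_v}(f)\,|Q|_v^{-1}. \]
The integral is over $a,b,c\in\mathcal O_v^k$ and the free variables in $K_v$, and $f$ is obtained from \eqref{eq-lin}.

\begin{lem}\label{lem-local}
We have $I_P=\vol(\mathcal E_P)$ and $I_\infty=\delta(G)\vol(\mathcal E_\infty)$.
\end{lem}
\begin{proof}
For $f\in\mathcal E_v$, let $T_f(\omega)=\car(f\omega)-G\omega$, acting on $A_P^k$ or on $\kinf^k$. Put $\delta_P=1$ and $\delta_\infty=\delta(G)$. We claim that for an open compact subgroup $U$ of the target,
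\[ \vol(T_f^{-1}U)\le\delta_v\vol(U), \]
with equality when $U$ is small.

At $P$, the dual of the cokernel of $T_f$ consists of the $x\in(K_P/A_P)^k$ with $f\tau(x)={}^tGx$. If $v_P(x)<0$, then $v_P(f\tau(x))\le1+3v_P(x)<v_P(x)$. So the cokernel vanishes and $T_f$ preserves measure.

At $\infty$, the map $G^{-1}\car f$ sends vectors of degree $m$ to vectors of degree at most $(m+N_0-2)/3$. So $G^{-1}T_f$ preserves a large ball $B$ and is bijective on $\kinf^k/B$. The index of $G^{-1}T_fB$ in $B$ is therefore the order of the cokernel of $T_f$. By \eqref{eq-adj}, this order is $\#\{x\mid f\tau(x)={}^tGx\}$. The claim follows. We also see that $a,b,c\in\mathcal O_\infty^k$ on $\ker T_f$.

Now let $U$ shrink to $0$. On $\{f\in\mathcal E_v\}$, the measures $\vol(U)^{-1}\mathbf 1_U(T_f\omega)\,d\omega\,df$ converge weakly to $\mu=\delta_v\,\mu_f\,df$, where $\mu_f$ is the Haar probability measure on $\ker T_f$. On the open set $Q\ne0$, a linear change of variables in \eqref{eq-lin} identifies the limit with the measure defining $I_v$.

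It remains to check that $\mu(Q=0)=0$. If $f_0\ne0$ and $a,b$ are small, then \eqref{eq-lin} can be solved for $c$ by contraction. So the projection $(a,b,c)\mapsto(a,b)$ maps $\mu_f$ to the Haar measure of an open subgroup, for which $\{Q=0\}$ is a null set.
\end{proof}

\subsection{Good vectors}

Fix $z\ge\max(1,\deg\det G)$, and let $\mathfrak m$ be the product of the primes of degree at most $z$. For $Q\neq0$, let $Q'$ be the largest monic divisor of $Q$ prime to $\mathfrak m$.

\begin{defi}
For $k=1$, the vector $\omega$ is \emph{bad at $P$} if $P$ divides $a$ and $c$. For $k=2$, it is \emph{bad at $P$} if $P^2\mid Q$, or if $P$ divides both $Q$ and $\kappa(a)D$. It is \emph{good} if it is bad at no $P\nmid\mathfrak m$.

For $k=2$, the pair $(a,b)$ is \emph{typical} if $Q\ne0$, $\nu(Q')\le\ell^{1/8}$, and $Q'$ has a prime factor of degree between $\ell^{1/4}$ and $\ell^{1/2}$.
\end{defi}

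A \emph{class} is a non-empty subset of $\Omega$ obtained by prescribing $a,b,c$ modulo a fixed power of $\mathfrak m$, together with a fixed number of their top coefficients. Part (2) below is a simple case of the sieve of Ekedahl and Poonen \cite{Poo}.

\begin{lem}\label{lem-good} As $\ell\to\infty$:
\begin{enumerate}
\item for $k=2$, all but a proportion $o(1)$ of the pairs $(a,b)$ are typical;
\item in any class, the proportion of $\omega$ that are not good is $O(3^{-z})+o(1)$, where the constant in $O(\cdot)$ depends neither on $z$ nor on the class.
\end{enumerate}
\end{lem}
\begin{proof}
Let $k=2$. Fix $a\ne0$ and put $g=\gcd(a_1,a_2)$. By $(*)$, $Q$ and $D$ are independent and uniformly distributed in $gA_{\le m}$ for some $m\in[\ell,2\ell]$.

The mean of $\nu(g)$ is $O(1)$, and that of $\nu(Q/g)$ over $Q\neq0$ is $O(\log\ell)$. The divisibilities of $Q/g$ by the primes of degree in $[\ell^{1/4},\ell^{1/2}]$ are pairwise independent, and the sum of $|P|^{-1}$ over these primes tends to infinity. The inequalities of Markov and Chebyshev give (1).

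For (2), fix $z_1>z$. In a class, and for large $\ell$, the triple $(a,b,c)$ is uniformly distributed modulo $P^2$ for each $P$ with $z<\deg P\le z_1$. Since $\kappa$ is non-zero modulo $P$, it is bad at $P$ with probability $O(|P|^{-2})$. These primes contribute $O(3^{-z})$.

We bound the contribution of the primes of degree $>z_1$ in the whole box. Discard the $\omega$ with $QD\kappa(a)=0$, a proportion $o(1)$. Discard also those for which such a prime divides $g$, a proportion $O(3^{-z_1})$. Given $a$, the events $P^2\mid Q$ and $P\mid\gcd(Q,D)$ now have probability at most $|P|^{-2}$ each, and $P\mid Q$ has probability at most $|P|^{-1}$.

If $\deg P\le\ell$, then $P\mid\kappa(a)$ has probability at most $4/|P|$. Moreover $\kappa(a)$ has $O(1)$ prime factors of degree $>\ell$. The total is $O(3^{-z_1})+o(1)$. A class has a fixed positive density, so we conclude by letting $z_1\to\infty$.

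For $k=1$ the argument is the same: a non-zero pair $(a,c)$ is divisible by $P$ with probability at most $|P|^{-2}$.
\end{proof}

\subsection{An exponential sum}

Let $k=2$. Taking the determinant of \eqref{eq-lin} with $a$ gives $f_1Q+f_0D=\det(a,G\omega)$. If $\omega$ is good, then $a$ is non-zero modulo each prime factor of $Q'$. So $f$ is integral at all $P\nmid\mathfrak m$ if and only if
\begin{equation}\label{eq-cong}
f_0\equiv r(c):=\frac{r_0+\theta^2\det(a,G\tau(c))}{\det(a,c)}\pmod{Q'},
\end{equation}
where $r_0=\det(a,G\tau(a)+\theta G\tau(b))$ does not depend on $c$.

The variable $c$ takes about $|Q'|$ values, the square root of the size of $(A/Q')^2$. Completing a sum over $c$ therefore gives no saving. We first remove a prime from the modulus by the $q$-analogue of van der Corput's method, due to Heath-Brown \cite{HB}. Let $\zeta=e^{2\pi i/3}$ and $\psi(x)=\zeta^{\res x}$.

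\begin{prop}\label{prop-exp}
Fix a power $\mathfrak m'$ of $\mathfrak m$, a non-zero $h\in A$ and an integer $i\ge0$. Let $(a,b)$ be typical, with $Q'$ squarefree, prime to $\kappa(a)$, and of degree $\geq2\ell-i$. Let $h'$ be a unit modulo $Q'$, let $c_0\in A^2$, and let $U=A_{<\ell_1}^2$ with $\ell-i\le\ell_1\le\ell$. Then, uniformly in $a,b,h',c_0$,
\[ \Sigma:=\sum_{\substack{c\in c_0+\mathfrak m'U\\ \gcd(D,Q')=1}}\psi\left(\frac{hh'r(c)}{Q'}\right)=o(3^{2\ell}). \]
\end{prop}
\begin{proof}
Extend the summand by zero. It is a product over $P\mid Q'$ of functions
\[ F_P(c)=\mathbf 1_{P\nmid D}\ \zeta^{\tr(\beta_Pr(c))} \]
of $c$ modulo $P$, where $\beta_P\in A/P$ is non-zero for $P\nmid h$.

\emph{Complete sums.} Let $\mathbf v\in A^2$ and assume $P\nmid h\det(a,\mathbf v)$. We claim that for every additive character $\chi$ of $(A/P)^2$,
\begin{equation}\label{eq-complete}
\Big|\sum_{c\bmod P}F_P(c+\mathfrak m'\mathbf v)\overline{F_P(c)}\chi(c)\Big|\le2|P|.
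\end{equation}
Choose $a^*$ with $\det(a,a^*)=1$ modulo $P$, and write $c=xa+ya^*$. Then $D=y$, and $r(c)$ is $\theta^2\kappa(a)x^3/y$ plus a function of $y$. The shift changes $y$ by $y_0=\mathfrak m'\det(a,\mathbf v)\ne0$. Since cubing is additive, the sum over $x$ for fixed $y\neq0,-y_0$ has the same absolute value as
\[ \sum_x\zeta^{\tr(\gamma(y)x^3+\xi x)},\qquad\gamma(y)=-\frac{\beta_P\theta^2\kappa(a)y_0}{y(y+y_0)}, \]
where $\xi$ depends only on $\chi$. This sum vanishes unless $\gamma(y)=-\xi^3$, which happens for at most two values of $y$. This proves \eqref{eq-complete}.

\emph{Differencing.} Write $Q'=P_1Q_2$ with $\ell^{1/4}\le\deg P_1\le\ell^{1/2}$. Put
\[ F(\mathbf u)=\prod_{P\mid Q_2}F_P(c_0+\mathfrak m'\mathbf u),\qquad V=P_1A^2_{<\ell_1-\deg P_1}\subset U. \]
The factor $F_{P_1}$ is constant on the cosets of $V$. By Cauchy--Schwarz,
\[ \left|\frac\Sigma{|U|}\right|^2\le\frac1{|V|}\sum_{\mathbf v\in V}\left|\frac1{|U|}\sum_{\mathbf u\in U}F(\mathbf u+\mathbf v)\overline{F(\mathbf u)}\right|. \]
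For large $\ell$, the group $U$ embeds in $(A/Q_2)^2$. A sum over a subgroup is an average of complete sums twisted by characters. Put $e_{\mathbf v}=\gcd(Q_2,\det(a,\mathbf v))$. Since $|U|\gg|P_1Q_2|$, inequality \eqref{eq-complete} shows that the term indexed by $\mathbf v$ is
\[ \ll\min\big(1,\ 2^{\nu(Q')}|e_{\mathbf v}|/|P_1|\big), \]
with a constant depending on $h$ and $i$.

Let $e\mid Q_2$ with $|e|\ge|P_1|^{1/2}$. As $a$ is non-zero modulo each prime of $e$, one of its coordinates is prime to a divisor $e'$ of $e$ with $|e'|\ge|P_1|^{1/4}$. Fix the same coordinate of $\mathbf v$ and vary the other. This shows that $e\mid\det(a,\mathbf v)$ holds for a proportion at most $|P_1|^{-1/4}$ of $V$. There are at most $2^{\nu(Q')}$ such $e$. Hence
\[ |\Sigma/|U||^2\ll2^{\nu(Q')}|P_1|^{-1/4}\le2^{\ell^{1/8}}3^{-\ell^{1/4}/4}\longrightarrow0.\qedhere \]
\end{proof}

\subsection{Proof of theorem \ref{thm-count}}

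Let $S$ consist of $\infty$ and the primes dividing $\mathfrak m$. At $\infty$, divide $a,b,c$ by $\theta^\ell$ and the $f_i$ by $\theta^{2\ell}$. This preserves \eqref{eq-lin} and divides $f$ by $\theta^{6\ell}$. All conditions at $\infty$ below, including the absolute value $|Q|_\infty$, refer to these rescaled variables. Thus
\begin{equation}\label{eq-Q}
|Q'|=3^{k\ell}\prod_{v\in S}|Q|_v.
\end{equation}
Let $\mathcal E$ be the set of $f\in A$ that lie in $\mathcal E_v$ for all $v\in S$. For large $\ell$, it has $3^{6\ell}\prod_{v\in S}\vol(\mathcal E_v)$ elements.

Fix $J>0$, and call $\omega$ \emph{bounded} if $|Q|_v\ge3^{-J}$ for all $v\in S$. We first count the solutions $(f,\omega)$ with $f\in\mathcal E$ and $\omega$ good and bounded. Such $\omega$ are regular.

The conditions at $S$ define a compact open set in the space of $(a,b,c)$ and the free variables, and this set does not depend on $\ell$. Cut it into finitely many cells $Z$ with the following properties:
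\begin{itemize}
\item each $|Q|_v$, $v\in S$, is constant on $Z$;
\item $\omega$ runs through a class, with $c$ in a coset of $\mathfrak m'A^k_{<\ell_1}$, where $\mathfrak m'$ is a power of $\mathfrak m$ and $\ell_1=\ell-O(1)$;
\item each free variable runs through a coset of $\mathfrak m'A_{<\ell_0}$, where $\ell_0=2\ell-O(1)$;
\item if $k=2$, then $\ell_0\le\deg Q'$.
\end{itemize}
The constants here depend on $z$ and $J$. Let $|Z|$ be the number of points of $Z$ with coordinates in $A$. We claim that $Z$ contains
\begin{equation}\label{eq-cell}
(1+O(3^{-z}))\frac{|Z|}{|Q'|}+o(3^{6\ell})
\end{equation}
points for which $\omega$ is good and $f$ is integral outside $S$.

For $k=1$, integrality means $f_0c\equiv G\omega-f_1b\bmod Q'$, and $c$ is a unit modulo $Q'$. Since $\ell_0\ge\deg Q'$ for large $\ell$, exactly a proportion $1/|Q'|$ of the $f_0$ satisfy this. Lemma \ref{lem-good} gives \eqref{eq-cell}.

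For $k=2$, a good $\omega$ gives at most one $f_0$. By lemma \ref{lem-good}, we may therefore restrict to typical pairs. Let $f_0$ run through $x_0+\mathfrak m'A_{<\ell_0}$, and let $h'$ be an inverse of $\mathfrak m'$ modulo $Q'$. The number of solutions of \eqref{eq-cong} is
\[ \frac{3^{\ell_0}}{|Q'|}\sum_{\deg h<\deg Q'-\ell_0}\psi\left(\frac{hh'(r(c)-x_0)}{Q'}\right). \]
The set of $h$ is finite and independent of $\ell$. After summation over $c$, proposition \ref{prop-exp} shows that the terms $h\ne0$ contribute $o(3^{2\ell})$ for each pair $(a,b)$. The term $h=0$ and lemma \ref{lem-good} give \eqref{eq-cell}.

We have $|Z|=3^{(6+k)\ell}\vol(Z)$. By \eqref{eq-Q}, the sum of $|Z|/|Q'|$ over the cells is $3^{6\ell}\prod_{v\in S}I_v(J)$, where $I_v(J)$ is the part of $I_v$ on which $|Q|_v\ge3^{-J}$.

The $\omega$ that are not both good and bounded have upper density at most $O(3^{-z})+\varrho_J$, where $\varrho_J\to0$ as $J\to\infty$. Proposition \ref{prop-unif} bounds their contribution. Let $\ell\to\infty$ and then $J\to\infty$. Lemma \ref{lem-local} gives
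\[ \limsup_{\ell\to\infty}\ 3^{-6\ell}\Big|\sum_{f\in\mathcal E}R_G(f)-\delta(G)|\mathcal E|\Big|\ll3^{-z/101}. \]
The elements of $\mathcal E$ that are not squarefree number $O(3^{N-z})$. By lemma \ref{lem-squares}, they contribute $O(3^{N-z/2})$ to the sum. Since there are $\gg3^N$ squarefree $f$, letting $z\to\infty$ completes the proof.\qed

\section{Applications}\label{sec-appli}

\subsection{Moments of the class module}

We prove theorem \ref{thm-main}. The case $M=0$ is trivial. Otherwise let $M=\F_3^k$ and $G=(t-\theta)^n$, as in lemma \ref{lem-hom}.

\begin{lem}\label{lem-delta}
We have $\delta(G)=|M|^{-u}$.
\end{lem}
\begin{proof}
We have $|\det G|=|M|^n$ and ${}^tG=(-\theta)^nU$ with $U\equiv1\bmod\theta^{-1}$. The convergent product $Y=\prod_{i\ge0}\tau^i(U)^{-1}$ satisfies $\tau(Y)=UY$. Setting $x=Yy$ turns $f\tau(x)={}^tGx$ into $f\tau(y)=(-\theta)^ny$. This has $3^k$ solutions if $(-\theta)^nf$ is a square in $\kinf$, and one solution otherwise.
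\end{proof}

By theorem \ref{thm-count}, it remains to show that the surjections are exactly the regular solutions. This is clear for $k=1$, so let $k=2$. A map that is not surjective gives a solution that is not regular. For the converse, by lemma \ref{lem-irr}, it is enough to show that every line $Kw$ with $G\tau(w)\in Kw$ is spanned by a constant eigenvector of $t$. There are three cases.

\emph{The matrix $t$ is scalar.} Then $\tau(w)$ is proportional to $w$, so the line is constant. This case needs no condition on $n$.

\emph{The matrix $t$ has distinct eigenvalues $t_1,t_2\in\F_9$.} Extend $\tau$ linearly to $\F_9(\theta)$ and write $w$ in an eigenbasis. If both coordinates are non-zero, their ratio $y$ satisfies
\[ y(\theta)=y(\theta^3)\left(\frac{t_1-\theta}{t_2-\theta}\right)^n. \]
Let $j_i$ be the order of $y$ at $t_i$. If $t_1\in\F_3$, we get $j_1=3j_1+n$. Otherwise $t_2=t_1^3$, and we get $j_1=3j_2+n$ and $j_2=3j_1-n$, so $n=4j_1$. Both are impossible for odd $n$.

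\emph{The matrix $t$ is a Jordan block with eigenvalue $t_1$.} In a Jordan basis, a line other than the eigenline is spanned by a vector $(y,1)$. The condition becomes $y-y^3=n/(t_1-\theta)$. The left side has no simple pole, so this is impossible when $3\nmid n$.

This proves theorem \ref{thm-main}.\qed

\begin{proof}[Proof of corollary \ref{cor-prop}]
Let $X=|H_n(f)/PH_n(f)|\in\{1,3,9,\dots\}$. Theorem \ref{thm-main} for $A/P$ and $(A/P)^2$ gives
\[ \av(X-1)\to3^{-u},\qquad\av(X-1)(X-3)\to9^{-u}. \]
The first assertion follows from
\[ \frac{X-1}2-\frac{(X-1)(X-3)}{16}\le\mathbf 1_{X>1}\le\frac{X-1}2. \]
For the second, use $\mathbf 1_{X=3}\ge\frac12(X-1)-\frac1{12}(X-1)(X-3)$. If $X=3$ and the $P$-part is not $A/P$, there are six surjections onto $A/P^2$. By theorem \ref{thm-main}, this happens for a proportion at most $9^{-u}/6+o(1)$.
\end{proof}

\subsection{Correlations}

\begin{proof}[Proof of theorem \ref{thm-corr}]
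(1) Here $G=\operatorname{diag}(\theta^2,(\theta-1)^2)$, and the surjections are the solutions with both coordinates non-zero. Apart from the axes, the zeros of $\kappa$ are $w=(\theta-1,\pm\theta)$. Both satisfy $G\tau(w)=\gamma w$ with $\gamma=\theta^2(\theta-1)^2$. By lemma \ref{lem-irr}, the number of surjections is $R_G(f)+2R_\gamma(f)$.

If $f$ is a square in $\kinf$, then $u=1$, $\delta(G)=9/81$ and $\delta(\gamma)=3/81$. Otherwise $u=2$ and $\delta(G)=\delta(\gamma)=1/81$. Theorem \ref{thm-count} gives the two limits.

(2) As $N$ is odd, $\pic A[\sqrt f]$ is the group of $\F_3$-points of the Jacobian of $y^2=f$. Its $3$-torsion is isomorphic to the group of regular differentials over $\F_3$ fixed by the Cartier operator \cite[proposition 10]{Ser}. These are the $\omega\,d\theta/y$ with $\omega\in A$ and $\car(f\omega)=\omega$; the equation itself forces $\deg\omega\le(N-3)/2$. So the number of surjections onto $\mathbb Z/3$ is $R_1(f)$. Its average tends to $\delta(1)=1$, because $f$ is not a square in $\kinf$.

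Write $P=\theta-t_1$ and take $G=\operatorname{diag}(1,(t_1-\theta)^n)$. The product to be averaged is the number of solutions with both coordinates non-zero. A zero $(y,1)$ of $\kappa$ with $y\in K^\times$ would satisfy $y^2=(t_1-\theta)^n$, which is impossible for odd $n$. So this number is $R_G(f)$. Finally $\delta(G)=\delta(1)\,\delta((t_1-\theta)^n)=3^{-u}$.
\end{proof}

\subsection{$L$-values}

Let $\chi_f$ be the quadratic character of $K(\sqrt f)$, with values in $\F_3$. By \cite[section 4.2]{Dem}, the $L$-value of $E_f$ is
\[ L(n,\chi_f)=\sum_{a\text{ monic}}\frac{\chi_f(a)}{a^n}. \]
The class formula says that it equals $[H_n(f)]$ times the covolume of the lattice $\exp_{E_f}^{-1}(E_f(A))$. When $u=0$, corollary \ref{cor-prop} becomes a statement about the $L$-value itself. Let $\tilde\pi$ be the Carlitz period.

\begin{cor}
Let $f$ run through the squarefree polynomials of odd degree $N\ge3$ and leading coefficient $-1$, and set
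\[ B_f=\frac{\sqrt f\,L(1,\chi_f)}{\tilde\pi}. \]
Then $B_f$ is a polynomial of degree $(N-3)/2$. For each $x\in\F_3$, as $N\to\infty$:
\begin{enumerate}
\item $B_f(x)=0$ for a proportion of $f$ between $7/16-o(1)$ and $1/2+o(1)$;
\item $x$ is a simple zero of $B_f$ for a proportion at least $1/4-o(1)$.
\end{enumerate}
\end{cor}
\begin{proof}
Here $n=1$ and $u=0$. We have $\exp_{E_f}(y)=\exp_C(y\sqrt f)/\sqrt f$, and $\tilde\pi/\sqrt f\in\kinf$ because $-\theta f$ is a square. The rank one lattice $\exp_{E_f}^{-1}(A)$ therefore contains $A\tilde\pi/\sqrt f$ with finite index. The quotient embeds in the torsion of $E_f(A)$. This torsion is zero, since $\deg(\theta y+fy^3)>\deg y$ for every non-zero $y\in A$.

The class formula now gives $B_f=\pm[H_1(f)]$. Its degree follows from $\deg\tilde\pi=3/2$ and $\deg L(1,\chi_f)=0$. Corollary \ref{cor-prop} with $P=\theta-x$ gives (1) and (2).
\end{proof}

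\end{document}
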